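\documentclass[11pt]{amsart}
\usepackage{amssymb}
\usepackage[margin=1.2in]{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{maintheorem}{Theorem~\ref{theorem:main}}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cO}{\mathcal{O}}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}

\title[The Leech lattice via the maximum principle]{Optimality and
uniqueness of the Leech lattice via the maximum principle}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof that the Leech lattice is the unique densest
lattice in $\R^{24}$. The auxiliary function for the linear programming
bound is obtained from one second-order linear differential equation.
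Its functional equations and all of its sign conditions follow from the
maximum principle, and every calculation can be done by hand. The same
argument shows that no sphere packing in $\R^{24}$ is denser.
\end{abstract}

\maketitle

\section{Introduction}

The lattice packing problem asks how much of $\R^n$ can be filled by
non-overlapping congruent balls centered at the points of a lattice. If
the lattice $\Lambda$ has covolume $|\Lambda|$ and its shortest nonzero
vectors have length $r$, then the fraction filled is $r^n/|\Lambda|$
times a constant depending only on $n$. The problem is therefore to
maximize $r^2/|\Lambda|^{2/n}$, and the maximum is called the Hermite
constant $\gamma_n$.

The values for $n \le 8$ were known by 1935 (see \cite{CS}). In
dimension $24$, Cohn and Kumar \cite{CK} showed that $\gamma_{24}=4$ and
determined the case of equality. The purpose of this paper is to give a
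simpler proof of their theorem, which we complete in
Section~\ref{section:proof}:

\begin{maintheorem}[Cohn and Kumar]
Every lattice in $\R^{24}$ that is at least as dense as the Leech lattice
is obtained from it by scaling and an isometry.
\end{maintheorem}

Both earlier proofs start from the linear programming bound of Cohn and
Elkies \cite{CE}, which requires an auxiliary function with sign
conditions on itself and its Fourier transform. The proof in \cite{CK}
uses a nearly optimal function built from a polynomial of degree $803$,
followed by association schemes and a quantitative form of Voronoi's
theorem. Later, Cohn, Kumar, Miller, Radchenko, and Viazovska
\cite{CKMRV} found an exactly optimal function, by extending Viazovska's
work in $\R^8$ \cite{V}, and thereby settled the problem for all sphere
packings in $\R^{24}$. They construct two Fourier eigenfunctions, one from
an explicit quasimodular form and one from an explicit polynomial in
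Jacobi theta functions, and then verify three inequalities by computer.
After Romik \cite{R} had treated the analogous inequalities in $\R^8$ by
hand, Lee \cite{L1,L2} gave algebraic proofs in both dimensions, using
identities among these forms and monotonicity arguments. The combination
of \cite{CKMRV} with Lee's work is the simplest previous proof we know.

Among Lee's identities are second-order differential equations for the
two forms from \cite{CKMRV}. Our approach is to discard the explicit forms
and take the differential equation as the definition. The functions we
need are then specified by boundary conditions at $0$ and $i\infty$, and
their properties follow from the fact that a supersolution cannot have a
negative minimum. This one observation gives the functional equations as
well as the three inequalities, which together take less than a page. No
Jacobi theta functions or congruence subgroups occur, and there is no
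decomposition into eigenfunctions. The constant that balances the two
forms is never computed. The only polynomial identity between Eisenstein
series that we use is Ramanujan's formula for the derivative of $E_2$, and
the most delicate estimate comes down to
$744\ell+8 \le 1008\ell+560$ for $\ell \ge 0$.

Several ingredients are borrowed. The auxiliary function itself is that of
\cite{CKMRV}, up to a constant factor, and the way we deduce uniqueness is
from \cite[\S8]{CE}. The integral transform in
Section~\ref{section:summation} is Viazovska's; see \cite{FGH} for its
general theory, and for the use of differential equations to characterize
the forms that enter it. Our operator and the right side of our equation
are those of \cite{L1}, rewritten in weight $2$. The operator is of the
type studied by Kaneko and Zagier \cite{KZ}, and the right side is a
multiple of an extremal quasimodular form of Kaneko and Koike \cite{KK}.
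Subtracting the leading terms of the kernel to handle short vectors is an
idea from \cite{CKMRV}, and replacing $e^{2\pi t}$ with $1/\Delta(it)$ in
the resulting inequality is an idea from \cite{L1}. What is new, as far as
we know, is the construction and the proofs in
Sections~\ref{section:kernels} and~\ref{section:inequalities}.

We use no result from any of these papers in proving
Theorem~\ref{theorem:main}. The proof relies only on the classical facts
stated in Section~\ref{section:notation}. In
Section~\ref{section:nonlattice} we show that a few more lines give the
density bound for arbitrary packings. Our operator is particular to
dimension $24$, and we do not treat $E_8$.

\section{Outline of proof}

We will construct functions $f$ and $g$ on $[0,\infty)$ such that
$$
\sum_{x \in \Lambda} f(|x|^2) = \sum_{y \in \Lambda^*} g(|y|^2)
$$
for each lattice $\Lambda \subset \R^{24}$ of covolume $1$, where
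$\Lambda^*$ is the dual lattice. They will satisfy $f(0)=g(0)$, $g \ge 0$,
and $f \le 0$ on $[4,\infty)$, with $f$ vanishing there only at even
integers. If $\Lambda$ is at least as dense as the Leech lattice, then
these conditions force all its squared lengths to be even integers, and
Conway's characterization of the Leech lattice applies.

For $s>4$, the two functions are $\sin^2(\pi s/2)$ times the Laplace
transforms of two kernels $A$ and $B$, which are holomorphic on the upper
half-plane. In Section~\ref{section:operator} we introduce a differential
operator $L$ that is compatible with the modular group and obeys a maximum
principle on the imaginary axis. In Section~\ref{section:kernels} we
define $\Delta A$ and $\Delta B$ as solutions of one inhomogeneous
equation for $L$, and we prove the functional equations relating them.
Section~\ref{section:inequalities} determines the signs of the kernels,
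and Section~\ref{section:summation} translates these results into the
properties of $f$ and $g$.

\section{Notation}\label{section:notation}

The variable $z$ ranges over the upper half-plane, and we set
$$
w = -2\pi i z, \qquad q^\nu = e^{-\nu w}, \qquad
D = \frac{1}{2\pi i}\frac{d}{dz} = -\frac{d}{dw}.
$$
The \emph{axis} is the set of points $z=it$ with $t>0$. On it,
$w = 2\pi t$ and $0<q<1$. A holomorphic function is called \emph{real} if
its values on the axis are real. Let $\cO$ be the ring of power series in
$q$ that have real coefficients and converge for $|q|<1$.

For even $k$, the group $\mathrm{PSL}_2(\Z)$ acts on functions on the
right by
$$
(u|_k\gamma)(z) = (cz+d)^{-k}\, u\!\left(\frac{az+b}{cz+d}\right),
\qquad \gamma = \begin{pmatrix} a & b\\ c & d \end{pmatrix}.
$$
Its generators $S \colon z \mapsto -1/z$ and $T \colon z \mapsto z+1$
satisfy $S^2 = (ST)^3 = (ST^{-1})^3 = 1$. Note that $u|_kS$ is real if $u$
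is. We write
$$
(\delta u)(z) = u(z+1) - 2u(z) + u(z-1).
$$

Let $\sigma_k(n) = \sum_{d \mid n} d^k$, and let
\begin{gather*}
E_2 = 1 - 24\sum_{n\ge1} \sigma_1(n)q^n, \qquad
E_4 = 1 + 240\sum_{n\ge1} \sigma_3(n)q^n,\\
E_6 = 1 - 504\sum_{n\ge1} \sigma_5(n)q^n, \qquad
\Delta = q\prod_{n\ge1}(1-q^n)^{24}.
\end{gather*}
We need three standard facts about these functions (see
\cite[\S\S2 and~5.1]{Z}). First, $E_4$, $E_6$, and $\Delta$ are invariant
under $\mathrm{PSL}_2(\Z)$ in weights $4$, $6$, and $12$. Second,
$12\,DE_2 = E_2^2-E_4$. Third, the Serre derivative
$\partial_k = D - kE_2/12$ satisfies
$\partial_k(u|_k\gamma) = (\partial_k u)|_{k+2}\gamma$ for every
holomorphic $u$; this is a restatement of the transformation law of $E_2$.
The product for $\Delta$ shows that it has no zeros and that $0<\Delta<q$
on the axis.

We will also use two elementary inequalities. Because
$\sigma_1(n) \le n^2$,
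\begin{equation}\label{eq:sigma}
\sigma_1(n) \le n\sigma_1(n) \le \sigma_3(n),
\end{equation}
and pairing complementary divisors shows that
\begin{equation}\label{eq:rho}
\rho(n) := \sigma_5(n) - n\sigma_3(n)
= \frac12 \sum_{de=n} (d-e)(d^4-e^4) \ge 0.
\end{equation}

The theta series of a lattice $\Lambda \subset \R^{24}$ is
$\Theta_\Lambda(z) = \sum_{x \in \Lambda} e^{\pi i |x|^2 z}$. When
$|\Lambda|=1$, Poisson summation for Gaussians says that
\begin{equation}\label{eq:theta}
\Theta_\Lambda(-1/z) = z^{12}\,\Theta_{\Lambda^*}(z),
\end{equation}
and consequently $\Theta_\Lambda(it) = O(1+t^{-12})$ for $t>0$.

Finally, the Leech lattice $\Lambda_{24}$ has covolume $1$ and minimal
length $2$. Conway's theorem \cite{C}, which both earlier proofs also rely
on, states that each even unimodular lattice in $\R^{24}$ with no vector
of squared length $2$ is isometric to $\Lambda_{24}$.

\section{A differential operator}\label{section:operator}

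Define
$$
L = \frac{28}{9}E_4 - 2\,\partial_4\partial_2.
$$
The properties of $E_4$ and the Serre derivative give
\begin{equation}\label{eq:covariance}
L(u|_2\gamma) = (Lu)|_6\gamma.
\end{equation}
If we expand $\partial_4\partial_2$ and substitute
$E_2^2 = 12\,DE_2+E_4$, we find that
\begin{equation}\label{eq:L}
Lu = Wu + E_2\,Du - 2D^2u,
\end{equation}
where
$$
W = 3E_4 - DE_2
= 3 + \sum_{n \ge 1}\big(720\sigma_3(n) + 24n\sigma_1(n)\big)q^n.
$$
The important feature of $W$ is that it is positive on the axis.

\begin{lemma}[Maximum principle]\label{lemma:max}
Let $u$ be real, and let $t_0 \ge 0$. Suppose that $(Lu)(it) \ge 0$ for
$t>t_0$, and that $u(it)$ has limits in $[0,\infty]$ as $t \to t_0$ and as
$t \to \infty$. Then $u(it) \ge 0$ for $t>t_0$.
\end{lemma}

\begin{proof}
Otherwise $u(it)$ attains a negative minimum on $(t_0,\infty)$. At that
point $Du=0$ and $D^2u \ge 0$, so $Lu \le Wu < 0$.
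\end{proof}

The leading term of $Lq^\nu$ is $(3-2\nu)(1+\nu)q^\nu$. The constant
$28/9$ is chosen to produce the exponents $\nu=-1$ and $\nu=3/2$.

\begin{lemma}\label{lemma:series}
The map $L \colon \cO \to \cO$ is bijective. The real solutions of $Lu=0$
have a basis
$$
\xi \in q^{-1}(1+q\cO), \qquad \chi \in q^{3/2}(1+q\cO).
$$
Furthermore, $\chi|_2S = \alpha\xi+\beta\chi$ with $\alpha,\beta \in \R$
and $\alpha \ne 0$.
\end{lemma}

\begin{proof}
Write $W = \sum W_kq^k$ and $E_2 = \sum e_kq^k$. For a formal series
$u = \sum_{n \ge 0} u_nq^{\nu+n}$, the equation
$Lu = \sum_{n\ge0} r_nq^{\nu+n}$ means that
\begin{equation}\label{eq:recursion}
\big(3-2(\nu+n)\big)(1+\nu+n)\,u_n
= r_n - \sum_{m<n}\big(W_{n-m}+(\nu+m)e_{n-m}\big)u_m.
\end{equation}
The factor on the left never vanishes if $\nu=0$, and it vanishes only for
$n=0$ if $\nu \in \{-1,3/2\}$. Thus, the required series exist formally
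and are unique.

To check convergence, fix $0<\lambda<1$, and let $M_n$ be the largest of
$1$ and the numbers $|u_m|\lambda^m$ with $m<n$. Since $W$, $E_2$, and
$\sum r_nq^n$ lie in $\cO$, the right side of \eqref{eq:recursion} is
$O(nM_n\lambda^{-n})$, while the factor on the left has order $n^2$. Hence
$|u_n|\lambda^n \le M_n$ for all large $n$, and so $M_n$ is bounded. As
$\lambda$ is arbitrary, $\sum u_nq^n \in \cO$. The two solutions $\xi$ and
$\chi$ are real and linearly independent, so they form a basis.

By \eqref{eq:covariance}, $\chi|_2S$ is a real solution, and hence has the
form $\alpha\xi+\beta\chi$. If $\alpha=0$, then
$\chi(i/t) = -\beta t^2\chi(it)$, so $\chi$ tends to $0$ at both ends of
the axis. Applying Lemma~\ref{lemma:max} to $\pm\chi$ then gives $\chi=0$,
which is false.
\end{proof}

\section{The kernels}\label{section:kernels}

\subsection{The inhomogeneous term}

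Let
$$
Y = \pi^2\left(\frac23\,DE_6 + \frac75\,D^2E_4\right)
= -336\pi^2\sum_{n \ge 1} n\rho(n)q^n.
$$
Then $Y = -10080\pi^2q^2+\cdots$, because $\rho(1)=0$ and $\rho(2)=15$,
and $Y \le 0$ on the axis by \eqref{eq:rho}.

\begin{lemma}\label{lemma:source}
We have
\begin{align}
Y|_6S &= z^2Y + wE_6 + \tfrac72\, w\,DE_4 - 7E_4 \label{eq:source1}\\
&= w - 7 + \sum_{n\ge1}
\big(84w(nw-6)\rho(n) + 336(nw-5)\sigma_3(n)\big)q^n. \label{eq:source2}
\end{align}
\end{lemma}

\begin{proof}
The chain rule gives $(Du)|_{k+2}S = (D-k/w)(u|_kS)$. Since $Dw=-1$, it
follows that
\begin{align*}
(DE_6)|_8S &= DE_6 - \frac{6}{w}E_6,\\
(D^2E_4)|_8S &= \Big(D-\frac6w\Big)\Big(D-\frac4w\Big)E_4
= D^2E_4 - \frac{10}{w}DE_4 + \frac{20}{w^2}E_4.
\end{align*}
Now \eqref{eq:source1} follows from $Y|_6S = z^2\,(Y|_8S)$ and
$\pi^2z^2 = -w^2/4$. For $n \ge 1$, the coefficient of $q^n$ in
\eqref{eq:source1} is
$$
84nw^2\rho(n) - 504w\sigma_5(n) + 840nw\sigma_3(n) - 1680\sigma_3(n),
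$$
and substituting $\sigma_5(n) = \rho(n)+n\sigma_3(n)$ yields
\eqref{eq:source2}.
\end{proof}

\subsection{Construction of the kernels}

We will study the equation $Lu = Y|_6S$, by comparing a solution that is
small at $0$ with a solution that is small at $i\infty$. Let
$\varphi \in \cO$ satisfy $L\varphi = Y$. By \eqref{eq:recursion},
$$
\varphi = 3360\pi^2q^2+\cdots,
$$
and by \eqref{eq:covariance}, $\varphi|_2S$ is a solution. The next lemma
provides the other one. For the rest of the paper, set
$$
\ell = \frac{w}{3}-\frac{20}{9}.
$$

\begin{lemma}\label{lemma:P}
There are $P_0,P_1 \in \cO$ such that $P = z^2\varphi + wP_1+P_0$
satisfies $LP = Y|_6S$. Moreover, $P = \ell + O(|z|^2|q|)$ as
$\Im z \to \infty$.
\end{lemma}

\begin{proof}
For $u \in \cO$, the difference $L(w^ju) - w^jLu$ is a polynomial in $w$
over $\cO$ of degree less than $j$. By \eqref{eq:source1},
$Y|_6S - L(z^2\varphi)$ is therefore such a polynomial of degree at most
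$1$. Because $L$ maps $\cO$ onto $\cO$, we can choose $P_1$ to remove its
linear term, and then $P_0$ to remove what remains.

The coefficient of $q^0$ in $P$ is a polynomial $p(w)$ of degree at most
$1$. Comparing \eqref{eq:L} with \eqref{eq:source2} gives $3p-p' = w-7$,
and hence $p=\ell$.
\end{proof}

The difference $\varphi|_2S-P$ is a real linear combination of $\xi$ and
$\chi$. Because $\alpha \ne 0$ in Lemma~\ref{lemma:series}, there is a
real number $c$ for which subtracting $c\,\chi|_2S$ removes the $\xi$
term. We define
$$
G = (\varphi+c\chi)|_2S, \qquad H = (\varphi-c\chi)|_2S.
$$
These functions are real, they satisfy $LG=LH=Y|_6S$, and
\begin{equation}\label{eq:GH}
G \in P+\R\xi+\R\chi, \qquad H \in P+\R\chi.
\end{equation}
Our kernels are
$$
A = G/\Delta, \qquad B = H/\Delta.
$$

We record their growth. By \eqref{eq:GH} and Lemma~\ref{lemma:P},
\begin{equation}\label{eq:infinity}
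A = O(|q|^{-2}) \quad\text{and}\quad B = \ell/q + O(|z|^2)
\qquad\text{as $\Im z \to \infty$ with $|\Re z| \le 1$.}
\end{equation}
If $K$ is either $A$ or $B$, then
$K|_{-10}S = (\varphi \pm c\chi)/\Delta$, and so
\begin{equation}\label{eq:KS}
K|_{-10}S = O(|q|^{1/2}) \qquad\text{for $\Im z \ge 1/2$.}
\end{equation}
Since $K(z) = z^{10}(K|_{-10}S)(-1/z)$, and $\Im(-1/z) \ge 1/(2\Im z)$
when $|\Re z| \le \Im z$, it follows that
\begin{equation}\label{eq:zero}
K(z) = O\big(e^{-\pi/(2\Im z)}\big)
\qquad\text{for $|\Re z| \le \Im z \le 1$.}
\end{equation}

\subsection{Functional equations}

\begin{proposition}\label{prop:functional}
In weight $-10$,
$$
A|T^{\pm1}S = B|T^{\mp1}, \qquad \delta A = 2B|S, \qquad
\delta B = 2A|S.
$$
\end{proposition}

\begin{proof}
It suffices to prove the same identities for $G$ and $H$ in weight $2$.
The translations $T^{\pm1}$ fix $\varphi$ and change the sign of $\chi$,
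so $G = H|ST^{\pm1}S$. Therefore
$$
G|T^{\pm1}S = H|(ST^{\pm1})^2S = H|T^{\mp1},
$$
which is the first assertion. Adding its two cases shows that
\begin{equation}\label{eq:defect}
(\delta G - 2H|S)\,|\,S = \delta H - 2G|S.
\end{equation}
On the other hand, $\delta P = 2\varphi$, $\delta\xi=0$, and
$\delta\chi = -4\chi$. By \eqref{eq:GH} and the definitions of $G$ and
$H$, each of $\delta G$, $\delta H$, $2G|S$, and $2H|S$ thus lies in
$2\varphi+\R\chi$. Hence $\delta G-2H|S = \kappa\chi$ and
$\delta H-2G|S = \kappa'\chi$ for some constants $\kappa$ and $\kappa'$,
and \eqref{eq:defect} becomes $\kappa\,\chi|S = \kappa'\chi$. But
$\chi|S$ and $\chi$ are linearly independent by Lemma~\ref{lemma:series},
so $\kappa=\kappa'=0$.
\end{proof}

\section{Inequalities for the kernels}\label{section:inequalities}

\begin{proposition}\label{prop:signs}
On the axis, $H \ge 0$, $H \ge \ell$, and $G<0$. Consequently,
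$$
B(it) \ge 0, \qquad B(it) \ge \ell e^{2\pi t}, \qquad A(it)<0
$$
for all $t>0$.
\end{proposition}

\begin{proof}
Each inequality is an application of Lemma~\ref{lemma:max}. First,
$(LH)(it) = -t^{-6}Y(i/t) \ge 0$. Moreover,
$$
H(it) = -t^{-2}(\varphi-c\chi)(i/t)
$$
tends to $0$ as $t \to 0$, while $H-\ell \to 0$ as $t \to \infty$ by
\eqref{eq:GH} and Lemma~\ref{lemma:P}. Thus $H \ge 0$.

For the second inequality, we need only consider the part of the axis
where $\ell \ge 0$, i.e., $w \ge 20/3$. By \eqref{eq:L},
$$
L\ell = W\ell - \frac{E_2}{3} = w-7 + \sum_{n\ge1}
\Big(\big(720\sigma_3(n)+24n\sigma_1(n)\big)\ell + 8\sigma_1(n)\Big)q^n.
$$
For $n \ge 1$, the coefficient of $q^n$ is at most
$(744\ell+8)\sigma_3(n)$, by \eqref{eq:sigma}. Because $w>6$ and
$\rho(n)\ge0$, the corresponding coefficient in the expansion
\eqref{eq:source2} of $LH$ is at least
$$
336(w-5)\sigma_3(n) = (1008\ell+560)\sigma_3(n).
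$$
Hence $L(H-\ell) \ge 0$ for $w \ge 20/3$. Since $H-\ell$ is nonnegative at
$w=20/3$ and tends to $0$ as $w \to \infty$, we conclude that
$H \ge \ell$.

Finally, $H \ge 0$ means that $\varphi \le c\chi$ on the axis. Both
$\varphi(it)$ and $\chi(it)$ are positive for large $t$, so $c>0$. Then
$u = -(\varphi+c\chi)$ is negative for large $t$, tends to $0$ as
$t \to \infty$, and satisfies $Lu=-Y \ge 0$. If $u(it_0) \ge 0$ for some
$t_0>0$, then Lemma~\ref{lemma:max} would make $u(it)$ nonnegative for all
$t>t_0$. Thus $u<0$ on the whole axis, and $G(it) = t^{-2}u(i/t)<0$.

The inequalities for $A$ and $B$ follow because
$0<\Delta(it)<e^{-2\pi t}$.
\end{proof}

\section{The summation formula}\label{section:summation}

We now apply Viazovska's transform to the kernels. For $K \in \{A,B\}$ and
a holomorphic function $\theta$, set
\begin{align*}
I_K(\theta) = {}& \int_{-1}^i K(z+1)\theta(z)\,dz
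+ \int_1^i K(z-1)\theta(z)\,dz\\
& - 2\int_0^i K(z)\theta(z)\,dz
+ \int_i^{i\infty} (\delta K)(z)\theta(z)\,dz,
\end{align*}
where the first two paths follow the unit circle and the last two follow
the axis. The bound \eqref{eq:zero} applies to the first three integrals,
and $(\delta K)(it) = O(e^{-\pi t})$ in the fourth by
Proposition~\ref{prop:functional} and \eqref{eq:KS}. All four therefore
converge absolutely if $\theta(z) = O(1+(\Im z)^{-12})$. The same bounds
show that
$$
f(s) = \frac{i}{4}\,I_A\big(e^{\pi isz}\big) \quad\text{and}\quad
g(s) = \frac{i}{4}\,I_B\big(e^{\pi isz}\big)
$$
are holomorphic functions of $s$ for $\Re s>-1$.

\begin{proposition}\label{prop:sum}
For every lattice $\Lambda \subset \R^{24}$ of covolume $1$,
$$
\sum_{x \in \Lambda} f(|x|^2) = \sum_{y \in \Lambda^*} g(|y|^2),
$$
and both sums converge absolutely.
\end{proposition}

\begin{proof}
We have
$\sum_{x\in\Lambda} |e^{\pi i|x|^2z}| = \Theta_\Lambda(i\Im z)
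= O(1+(\Im z)^{-12})$, and likewise for $\Lambda^*$. We may thus sum under
the integral signs, and the assertion becomes
$I_A(\Theta_\Lambda) = I_B(\Theta_{\Lambda^*})$.

By \eqref{eq:theta}, the substitution $z \mapsto -1/z$ turns
$u\,\Theta_\Lambda\,dz$ into $(u|_{-10}S)\,\Theta_{\Lambda^*}\,dz$ for any
function $u$. It interchanges the two arcs, and it interchanges the paths
from $0$ to $i$ and from $i\infty$ to $i$. By
Proposition~\ref{prop:functional}, it therefore carries the four terms of
$I_A(\Theta_\Lambda)$ to the second, first, fourth, and third terms of
$I_B(\Theta_{\Lambda^*})$, respectively.
\end{proof}

\begin{lemma}\label{lemma:laplace}
For $s>4$,
$$
f(s) = \sin^2\frac{\pi s}{2}\int_0^\infty A(it)e^{-\pi st}\,dt, \qquad
g(s) = \sin^2\frac{\pi s}{2}\int_0^\infty B(it)e^{-\pi st}\,dt.
$$
\end{lemma}

\begin{proof}
Split the last term of $I_K(e^{\pi isz})$ according to the three terms of
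$\delta K$; the pieces converge by \eqref{eq:infinity}. Then
$K(z\pm1)e^{\pi isz}$ is integrated from $\mp1$ to $i$ and onward to
$i\infty$. We move this path to the vertical ray from $\mp1$, which is
justified by \eqref{eq:zero} near $\mp1$ and by \eqref{eq:infinity} near
$i\infty$. After translating both rays to the axis, we obtain
$$
I_K\big(e^{\pi isz}\big)
= \big(e^{-\pi is}-2+e^{\pi is}\big)\int_0^{i\infty}K(z)e^{\pi isz}\,dz
= -4i\sin^2\frac{\pi s}{2}\int_0^\infty K(it)e^{-\pi st}\,dt. \qedhere
$$
\end{proof}

\begin{proposition}\label{prop:fg}
The functions $f$ and $g$ have the following properties:
\begin{enumerate}
\item $f(s) \le 0$ for $s \ge 4$, and the inequality is strict unless $s$
is an even integer.
\item $g(s) \ge 0$ for $s \ge 0$.
\item $f(0)=g(0)$.
\end{enumerate}
\end{proposition}

\begin{proof}
Part (1) follows from Lemma~\ref{lemma:laplace} and $A(it)<0$, together
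with continuity at $s=4$.

For (2), note that $B(it)-\ell e^{2\pi t} = O(1+t^2)$ for $t>0$, by
\eqref{eq:infinity} and \eqref{eq:zero}. The integral for $g$ in
Lemma~\ref{lemma:laplace} therefore converges for $\Re s>2$, and the
formula remains valid there by analytic continuation. Thus $g(s) \ge 0$
for $s>2$. Integrating the term
$\ell e^{2\pi t} = (2\pi t/3-20/9)e^{2\pi t}$ separately gives
\begin{equation}\label{eq:g}
g(s) = \sin^2\frac{\pi s}{2}\left(\frac{2}{3\pi(2-s)^2}
+ \frac{20}{9\pi(2-s)}
+ \int_0^\infty \big(B(it)-\ell e^{2\pi t}\big)e^{-\pi st}\,dt\right),
\end{equation}
and this formula continues to all $s \ne 2$ with $\Re s>0$. When $0<s<2$,
each of its three terms is nonnegative, the last by
Proposition~\ref{prop:signs}. Continuity takes care of $s=0$ and $s=2$.

For (3), we have $A-B = 2c(\alpha\xi+\beta\chi)/\Delta$, and hence
$$
(A-B)(it) = d_2e^{4\pi t}+d_1e^{2\pi t}+d_0+O(e^{-\pi t})
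$$
for $t>0$, with constants $d_j$. By Lemma~\ref{lemma:laplace} and analytic
continuation,
$$
f(s)-g(s) = \sin^2\frac{\pi s}{2}
\left(\sum_{j=0}^2\frac{d_j}{\pi(s-2j)} + h(s)\right),
$$
where $h$ is holomorphic for $\Re s>-1$. At $s=0$, the first factor has a
double zero and the second has at most a simple pole.
\end{proof}

\section{Optimality and uniqueness of $\Lambda_{24}$}\label{section:proof}

Suppose $\Lambda \subset \R^{24}$ is a lattice at least as dense as
$\Lambda_{24}$, and rescale it to have covolume $1$. Then $|x|^2 \ge 4$
for all nonzero $x \in \Lambda$. Because $f(0)=g(0)$,
Proposition~\ref{prop:sum} says that
$$
\sum_{x \in \Lambda\setminus\{0\}} f(|x|^2)
= \sum_{y \in \Lambda^*\setminus\{0\}} g(|y|^2).
$$
By Proposition~\ref{prop:fg}, no term on the left is positive and no term
on the right is negative. Every term must therefore vanish, and so $|x|^2$
is an even integer for each $x \in \Lambda$. The identity
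$2\langle x,x'\rangle = |x+x'|^2-|x|^2-|x'|^2$ then shows that all inner
products in $\Lambda$ are integers. Thus $\Lambda$ is even and unimodular
and has no vector of squared length $2$, and by Conway's theorem it is
isometric to $\Lambda_{24}$. We have proved the main theorem:

\begin{theorem}[Cohn and Kumar]\label{theorem:main}
Every lattice in $\R^{24}$ that is at least as dense as the Leech lattice
is obtained from it by scaling and an isometry.
\end{theorem}

\section{The case of non-lattice packings}\label{section:nonlattice}

The same functions also give the density bound of \cite{CKMRV}, by the
argument of Cohn and Elkies. The one additional fact we need is that
$g(0)>0$.

On the axis, $1/\Delta \ge q^{-1}+24$. By Proposition~\ref{prop:signs},
$B(it)-\ell e^{2\pi t}$ is therefore at least $24\max(\ell,0)$, and so the
integral in \eqref{eq:g} is at least $16e^{-10s/3}/(\pi s^2)$. Letting
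$s \to 0$ shows that $g(0) \ge 4\pi$.

Periodic packings come arbitrarily close to the optimal density (see
\cite[Appendix~A]{CE}), so it is enough to consider a packing of unit
balls centered on distinct cosets $\Lambda+v_1,\dots,\Lambda+v_N$ of a
lattice $\Lambda$ of any covolume. Let
\begin{align*}
\theta(z) &= \sum_{j,k=1}^N\sum_{x\in\Lambda}
e^{\pi i|x+v_j-v_k|^2z},\\
\theta^*(z) &= \frac{1}{|\Lambda|}\sum_{y\in\Lambda^*}
\bigg|\sum_{j=1}^N e^{2\pi i\langle v_j,y\rangle}\bigg|^2e^{\pi i|y|^2z}.
\end{align*}
Poisson summation gives $\theta(-1/z) = z^{12}\theta^*(z)$, and hence both
series are $O(1+t^{-12})$ on the axis. The proof of
Proposition~\ref{prop:sum} now applies with $\theta$ and $\theta^*$ in
place of the two theta series. Together with Proposition~\ref{prop:fg}, it
yields
\begin{align*}
Nf(0) &\ge \sum_{j,k=1}^N\sum_{x\in\Lambda} f(|x+v_j-v_k|^2)\\
&= \frac{1}{|\Lambda|}\sum_{y\in\Lambda^*}
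\bigg|\sum_{j=1}^N e^{2\pi i\langle v_j,y\rangle}\bigg|^2g(|y|^2)
\ge \frac{N^2}{|\Lambda|}\,g(0).
\end{align*}
Since $f(0)=g(0)>0$, we get $N/|\Lambda| \le 1$. The packing thus has at
most one ball per unit volume, and the Leech lattice packing has exactly
one.

\begin{theorem}[Cohn, Kumar, Miller, Radchenko, and Viazovska]
No sphere packing in $\R^{24}$ is denser than the Leech lattice packing.
\end{theorem}

\end{document}
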